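# Induced Matching below Average: Subexponential Time, a Quadratic Kernel, and a Smaller Parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Induced Matching asks whether an $n$-vertex graph $G$ has an induced matching with $\ell$ edges. Koana [STACS 2023] solved it in $49^k n^{O(1)}$ time for $k=\frac12(\mathsf{MM}(G)+\mathsf{IS}(G))-\ell$, where $\mathsf{MM}$ and $\mathsf{IS}$ are the matching number and the independence number. That paper asked for a lower base, a polynomial kernel, and a smaller tractable parameter. We answer all three questions. First, we reduce the problem to counting the models of bounded-width CNF formulas on $O(k)$ variables. With the counting algorithm behind the recent refutation of the Exponential Time Hypothesis, this gives running time $2^{O(k\log\log k/\sqrt{\log k})}+n^{O(1)}$. Second, we give a kernel with $O(k^2)$ vertices and edges, and the exponent is optimal unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$. Third, we prove fixed-parameter tractability below a bound derived from fractional triangle packings. On yes-instances, this parameter is at most $2k$, and it can be zero while $k$ is arbitrarily large.

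## 1 Introduction

A matching is *induced* if its endpoints span no further edge. Deciding whether a graph $G$ has an induced matching of size $\ell$ is NP-hard [17] and W[1]-hard for the parameter $\ell$ [12]. This has motivated parameters that measure how far $\ell$ lies below an upper bound on the maximum size $\mathsf{IM}(G)$ of an induced matching.

The bound $n/2$ is well understood. Let $d=n-2\ell$. After work of Moser and Thilikos [12] and Xiao and Kou [18], Liu and Xiao [9] obtained an $O^\star(1.6765^d)$-time algorithm and a kernel with $6d$ vertices. Koana [6] showed that the problem is intractable below the matching number $\mathsf{MM}(G)$ and below the independence number $\mathsf{IS}(G)$, but tractable below their average.

> **Induced Matching Below Average (IMBA)**
> **Input:** A graph $G$ and an integer $\ell$.
> **Question:** Is $\mathsf{IM}(G)\ge \ell$?
> **Parameter:** $k=\frac12(\mathsf{MM}(G)+\mathsf{IS}(G))-\ell$

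Koana's algorithm takes $O^\star(49^k)$ time, which to our knowledge is still the best bound. Three questions were left open in [6]:

> ($\star$) How far can the base 49 be reduced? Does IMBA have a polynomial kernel? Is some smaller parameter tractable?

The first question has recently changed in character. A manuscript of OpenAI [13] refutes the Exponential Time Hypothesis by counting the models of bounded-width CNF formulas in subexponential time (see [8, 11] for a second, independent refutation). Chen, Jiang, and Zhu [1] deduced a $2^{o(n)}$-time algorithm for Induced Matching, which the linear kernel turns into an $O^\star(2^{o(d)})$-time algorithm. Kundu et al. [8] study such consequences for parameterized problems, including Vertex Cover.

The result for $d$ does not carry over to IMBA, because $d$ is not bounded by any function of $k$. Our main result shows that every base greater than one is nevertheless achievable.

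**Theorem 1.** *IMBA can be decided by counting the models of $2^{O(\log^2 k)}$ formulas in 24-CNF, each with $O(k)$ variables and each constructible in polynomial time. With the counting algorithm of [13], IMBA can be solved deterministically in time*
$$2^{O(k\log\log k/\sqrt{\log k})}+n^{O(1)}.$$

This is the rate that [13] achieves for 3-SAT on $k$ variables. Under the Satisfiability Hypothesis [11, 16], the exponent cannot be lowered to $k^{1-\varepsilon}$ (Section 5). Only the second sentence of Theorem 1 relies on [13]. Section 3.6 also gives an elementary $O^\star(25^k)$ bound.

The preprocessing behind Theorem 1 settles the second question, with an exponent that we show to be optimal.

**Theorem 2.** *IMBA has a kernel with $O(k^2)$ vertices and edges.*

For the third question, let $\mathsf{TP}(G)$ be the fractional triangle packing number. This is the largest total of nonnegative weights on the triangles of $G$ such that the triangles through any vertex weigh at most one. An induced matching misses a vertex of every triangle, so $\mathsf{IM}(G)\le\frac12(n-\mathsf{TP}(G))$. Unlike the average, this bound is computable in polynomial time.

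> **Induced Matching Below Triangle Packing (IMBTP)**
> **Input:** A graph $G$ and an integer $\ell$.
> **Question:** Is $\mathsf{IM}(G)\ge \ell$?
> **Parameter:** $k_\triangle=\frac12(n-\mathsf{TP}(G))-\ell$

**Theorem 3.** *IMBTP can be solved in $O^\star(2^{O(k_\triangle\log k_\triangle)})$ time.*

Every yes-instance satisfies $k_\triangle\le 2k$ by Lemma 8, so Theorem 3 implies that IMBA is fixed-parameter tractable. There is no bound in the other direction. Take $t$ disjoint triangles, run a path through one vertex of each, and let $\ell=t$. Then $k_\triangle=0$ and $k=\frac12\lfloor t/2\rfloor$.

## 2 Preliminaries

### 2.1 Notation

Graphs are simple unless stated otherwise. A matching $M$ *covers* the set $V(M)$ of its endpoints and *misses* all other vertices. The two ends of an edge of $M$ are *partners*. An edge *touches* a vertex set if it has an endpoint there. A *solution* is an induced matching with at least $\ell$ edges.

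In an induced matching $M$, adjacent covered vertices are partners. Hence at most one edge of $M$ touches any given clique. An edge or triangle of $G$ is *broken* if it contains no edge of $M$, in which case it has at most one covered vertex.

### 2.2 Parameterized complexity

We follow the terminology of [2], and $O^\star$ hides polynomial factors. As in [6], the value $k$ is supplied with the input. Any upper bound on $\frac12(\mathsf{MM}(G)+\mathsf{IS}(G))-\ell$ may serve as $k$. In asymptotic bounds, parameters are taken to be at least a suitable constant.

**Lemma 4 (Expansion lemma, see [2]).** *Let $q\ge1$ be an integer, and consider a bipartite graph with sides $X,Y$ and $|Y|>q|X|$. In polynomial time one can find a set $H\subseteq X$, a nonempty set $C\subseteq Y$ with $N(C)\subseteq H$, and pairwise disjoint $q$-element sets $\phi(h)\subseteq C\cap N(h)$ for $h\in H$.*

The usual statement excludes isolated vertices in $Y$. If $y\in Y$ is isolated, take $H=\emptyset$ and $C=\{y\}$.

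### 2.3 Matching theory

**Theorem 5 (Tutte–Berge, Gallai–Edmonds, see [10]).** *In polynomial time one can find $A\subseteq V(G)$ such that $G-A$ has exactly $n-2\mathsf{MM}(G)+|A|$ components of odd order.*

We use two further facts from [10]. In a bipartite graph, the matching number equals the fractional matching number. By Gallai's lemma, a connected graph in which every vertex is missed by some maximum matching is *factor-critical*: deleting any vertex leaves a graph with a perfect matching.

Consider a digraph with a set $S$ of sources and a set $F$ of sinks. A *cut* is a vertex set that meets every path from $S$ to $F$. It may contain sources and sinks. For a vertex set $C$, let $\rho(C)$ be the set of vertices reachable from $S\setminus C$ after deleting $C$. If $\gamma$ is the minimum size of a cut, then a maximum flow computation yields $\gamma$ vertex-disjoint paths from $S$ to $F$. It also yields the *closest* minimum cut $C$, which satisfies $\rho(C)\subseteq\rho(C')$ for every minimum cut $C'$.

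### 2.4 Satisfiability

We state the counting theorem in the form given in [1, Section 3].

**Theorem 6 ([13, Theorem 1.1]).** *For every fixed $w$, the models of a $w$-CNF formula with $N$ variables and $m$ clauses can be counted deterministically in time $2^{O(N\log\log N/\sqrt{\log N})}(N+m)^{O(1)}$.*

**Theorem 7 (Almost 2-SAT [15]).** *Given a 2-CNF formula, possibly with repeated clauses, and an integer $p$, one can find an assignment violating at most $p$ clauses, or report that none exists, in $O^\star(2^{O(p)})$ time.*

## 3 Algorithm for IMBA

### 3.1 Overview

A *packing* is a set $\mathcal T$ of vertex-disjoint triangles. It is *induced* if no edge joins two of its triangles. Given a packing, let $R$ be the set of vertices outside its triangles, and define the *measure*
$$\kappa=n-|\mathcal T|-2\ell .$$
Every solution $M$ satisfies
$$|R\setminus V(M)|+\sum_{T\in\mathcal T}\bigl(2-|T\cap V(M)|\bigr)=n-|\mathcal T|-2|M|\le\kappa. \tag{1}$$
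Thus the missed vertices of $R$ and the broken triangles of $\mathcal T$ number at most $\kappa$ in total.

We first find an induced packing with $\kappa\le4k$. Reduction rules then bring $|R|$ down to $O(k)$ and the whole graph down to size $O(k^2)$. There may still be quadratically many triangles, so the formulas cannot have a variable for each. Instead, they guess a perfect hash function for the few triangles that matter. This function is described by $O(k)$ bits, and each of its values depends on only a constant number of them.

### 3.2 Finding a Packing

**Lemma 8.** *In polynomial time one can find an induced packing $\mathcal T$ with*
$$n-|\mathcal T|\le 2\mathsf{MM}(G)+\mathsf{IS}(G)-\mathsf{IM}(G).$$
*On a yes-instance, its measure satisfies $2k_\triangle\le\kappa\le4k$.*

*Proof.* Take $A$ from Theorem 5. Select one triangle from each odd component of $G-A$ that has one. This is an induced packing $\mathcal T$. If $q_0$ is the number of triangle-free odd components, then
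$$n-|\mathcal T|=2\mathsf{MM}(G)+q_0-|A|.$$

Let $M'$ consist of those edges of a maximum induced matching that do not touch $A$. Then $|M'|\ge\mathsf{IM}(G)-|A|$. By parity, each triangle-free odd component has a vertex missed by $M'$. Choose one such vertex per component.

Every edge of $M'$ has an endpoint adjacent to no chosen vertex, since otherwise it would form a triangle with the chosen vertex of its component. One such endpoint per edge, together with the chosen vertices, is an independent set. Hence $\mathsf{IS}(G)\ge\mathsf{IM}(G)-|A|+q_0$, which proves the first claim.

On a yes-instance, $\mathsf{IS}(G)\ge\mathsf{IM}(G)\ge\ell$, and so $\kappa\le2(\mathsf{MM}(G)-\ell)+(\mathsf{IS}(G)-\ell)\le4k$. Finally, $|\mathcal T|\le\mathsf{TP}(G)$ gives $2k_\triangle\le\kappa$. ∎

We compute this packing and answer no if $\kappa>4k$. From now on, we answer no whenever $\kappa<0$. We answer yes whenever $\ell\le|\mathcal T|$, since one edge from each triangle is then a solution. Until Section 3.6, "triangle" means a member of the induced packing $\mathcal T$.

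### 3.3 Reduction Rules

The first rule needs an almost optimal induced matching.

**Lemma 9.** *In polynomial time one can either recognize a no-instance or find an induced matching $M_0$ with $|M_0|\ge\ell-3\kappa$.*

*Proof.* Call the vertices of $R$ and the triangles *objects*. An *obstruction* is a set of objects of one of two kinds:

- three vertices of $R$ that induce a connected graph;
- a triangle $T$ and vertices $v,v'\in R$, possibly equal, that are adjacent to two distinct vertices of $T$, respectively.

For any solution, each obstruction contains a missed vertex or a broken triangle. This is clear for the first kind. For the second, a solution edge inside $T$ contains a neighbor of $v$ or of $v'$, so $v$ or $v'$ is missed.

Greedily compute a maximal family of disjoint obstructions. If it has more than $\kappa$ members, we answer no by (1). Otherwise, set aside its at most $3\kappa$ objects, and let $R'$ be the rest of $R$. By maximality, $G[R']$ has maximum degree at most one, and every remaining triangle has an edge with no neighbor in $R'$. One such edge per remaining triangle, together with the edges of $G[R']$, is an induced matching $M_0$.

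Every edge of $G$ touches an object set aside, a remaining triangle, or an edge of $G[R']$. These are at most $3\kappa+|M_0|$ cliques, so $\mathsf{IM}(G)\le3\kappa+|M_0|$. We may therefore answer no if $|M_0|<\ell-3\kappa$. ∎

The following rule is the crown reduction of Liu and Xiao [9]. What matters here is that it also respects our measure.

**Reduction Rule 10.** *Suppose that $|M_0|>n/3$. Apply Lemma 4 with $q=1$, $X=V(G)\setminus V(M_0)$, and $Y=M_0$, joining a vertex to an edge if it is adjacent to one of its ends. Delete $H\cup V(C)$, remove from $\mathcal T$ the triangles that meet this set, and decrease $\ell$ by $|C|$.*

**Lemma 11.** *Reduction Rule 10 is correct and does not increase $\kappa$.*

*Proof.* All neighbors of $V(C)$ lie in $H$. Thus adding $C$ to an induced matching of the reduced graph gives an induced matching of $G$.

Conversely, let $M$ be an induced matching of $G$. Map each edge of $M$ that touches $H$ to the edge in $\phi(h)$, for one of its endpoints $h\in H$. This image is not in $M$, because it has the covered neighbor $h$. Any other edge of $M$ touching $V(C)$ belongs to $C$, and we map it to itself. The map is injective, so the deletion destroys at most $|C|$ edges of $M$.

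A vertex of $V(C)$ has only one neighbor outside $H$. Hence every triangle removed from $\mathcal T$ meets $H$, and $|\mathcal T|$ drops by at most $|H|$. Since $n-2\ell$ drops by exactly $|H|$, the measure does not increase. ∎

We apply the rule, recomputing $M_0$ each time, until $|M_0|\le n/3$.

**Lemma 12.** *At this point, $|R|\le21\kappa$.*

*Proof.* We have $n\ge3\ell-9\kappa$. Therefore $|R|=3(n-|\mathcal T|)-2n=3\kappa+6\ell-2n\le21\kappa$. ∎

We then apply the next two rules exhaustively. Neither changes $R$ or $\kappa$, and the first is clearly correct.

**Reduction Rule 13.** *Delete a triangle with no neighbor in $R$, and decrease $\ell$ by one.*

**Reduction Rule 14.** *Suppose that $b\in R$ has neighbors in more than $3|R|$ triangles. In each such triangle $T$, fix a neighbor $t_T$ of $b$, and let $e_T$ be the edge $T\setminus\{t_T\}$. Apply Lemma 4 with $q=3$, $X=R$, and $Y$ the set of these triangles, joining $h\in R$ to $T$ if $h$ has a neighbor in $e_T$. Choose any $T^*\in C$ and delete the edge $bt_{T^*}$.*

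**Lemma 15.** *Reduction Rule 14 is correct.*

*Proof.* An induced matching of the old or the new graph that misses $b$ or $t_{T^*}$ is an induced matching of both. So let $M$ be an induced matching of either graph that covers $b$. It suffices to find one that is at least as large and misses $t_{T^*}$.

Let $M^-$ be the set of edges of $M$ that touch $H$ or a triangle of $C$. Since the packing is induced, $N(e_T)\subseteq H\cup\{t_T\}$ for all $T\in C$. Thus
$$(M\setminus M^-)\cup\{e_T:T\in C\}$$
is an induced matching that misses $t_{T^*}$. It remains to show $|M^-|\le|C|$.

For each $h\in H$, choose a triangle $\psi(h)\in\phi(h)$ that differs from $T^*$ and does not contain the partner of $b$. This is possible because $|\phi(h)|=3$. Map each edge of $M^-$ that touches $H$ to $\psi(h)$, for one of its endpoints $h\in H$. Map every other edge of $M^-$ to the triangle of $C$ that it touches. Two edges of the same kind have different images.

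Suppose that an edge $e$ of the second kind touches $T=\psi(h)$ for a covered vertex $h$. The vertex $t_T$ is adjacent to $b$ in both graphs and is not its partner, so $t_T$ is missed. As $e$ also avoids $H$, we get $e=e_T$. But $e_T$ has the covered neighbor $h$, a contradiction. Hence the map is injective. ∎

*Proof of Theorem 2.* Each rule deletes a vertex or an edge, so the reduction takes polynomial time. At the end, $|R|\le21\kappa\le84k$. Every triangle has a neighbor in $R$, and every vertex of $R$ has neighbors in at most $3|R|$ triangles. Hence there are $O(|R|^2)=O(k^2)$ vertices and edges.

Both $\mathsf{MM}$ and $\mathsf{IS}$ of the reduced graph are at most $|R|+|\mathcal T|$, and $\ell>|\mathcal T|$. So $|R|$ may serve as the new parameter. ∎

### 3.4 Encoding

We continue with the reduced instance. The next lemma uses the idea behind acyclic-graph perfect hashing [3] and cuckoo hashing [14].

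**Lemma 16.** *There are disjoint sets $L_1,L_2$ of size $O(k)$ and a family of $2^{O(\log^2k)}$ maps $h=(h_1,h_2):\mathcal T\to L_1\times L_2$ with the following property. For every $\mathcal B\subseteq\mathcal T$ with $|\mathcal B|\le\kappa$, some $h$ makes the multigraph with edges $h_1(T)h_2(T)$, $T\in\mathcal B$, a forest. The family can be enumerated in $k^{O(1)}$ time per map.*

*Proof.* Let $m=2^t$ be the least power of two with $m\ge4\max(\kappa,1)$, and let $|L_1|=|L_2|=m$. Embed $\mathcal T$ in the smallest field $\mathbb F$ of characteristic two with $|\mathbb F|\ge\max(|\mathcal T|,m^2)$. For each polynomial $f$ over $\mathbb F$ of degree less than $t$, let $h(T)$ be the first $2t$ bits of $f(T)$. This gives $|\mathbb F|^t=2^{O(\log^2k)}$ maps. For random $f$, the values of $h$ on any $t$ distinct triangles are independent and uniform.

A multigraph that is not a forest has a cycle with $j$ edges for some $2\le j\le t$, or a path with $t$ edges. Consecutive edges agree alternately in $h_1$ and in $h_2$. A cycle therefore imposes $j$ independent equalities, and we can list its edges so that the first equality concerns $h_1$. A path imposes $t-1$ independent equalities, in one of two patterns. The failure probability is thus at most
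$$\sum_{j\ge2}(\kappa/m)^j+2\kappa^tm^{1-t}\le\frac1{12}+\frac2m<1. \qquad ∎$$

Fix a map $h$, call the elements of $L=L_1\cup L_2$ *slots*, and number the vertices of each triangle $1,2,3$. We use the following $O(k)$ variables:

- $x_v\in\{0,1,2\}$ for $v\in R$, meaning that $v$ is missed, matched within $R$, or matched into a triangle, respectively;
- $c_s\in\mathbb Z_3$ and $y_s\in\{0,1,2,3,4\}$ for $s\in L$.

Given an assignment, let $K=\{v\in R:x_v\ne0\}$. A triangle is *blocked* if at least two of its vertices have a neighbor in $K$. The *slot of* a triangle $T$ is
$$\sigma(T)=\begin{cases}h_1(T)&\text{if }c_{h_1(T)}=c_{h_2(T)}+1,\\ h_2(T)&\text{otherwise.}\end{cases}$$
The $i$th vertex of $T$ is *offered* if $T$ is blocked and $y_{\sigma(T)}=i$. The constraints are as follows.

- **(C1)** No vertex of $K$ has two neighbors in $K$, and adjacent $u,v\in K$ have $x_u=x_v=1$.
- **(C2)** Blocked triangles have distinct slots, and $y_{\sigma(T)}\neq0$ for every blocked $T$.
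- **(C3)** Every offered vertex has at most one neighbor in $K$.
- **(C4)** If $x_v=1$, then $v$ has a neighbor in $K$. If $x_v=2$, then $v$ has an offered neighbor.
- **(C5)** $\frac12\sum_{v\in R}x_v+|\mathcal T|-|\{s\in L:y_s\ne0\}|\ge\ell$.

### 3.5 Correctness and Running Time Analysis

**Lemma 17.** *There is a solution if and only if (C1)–(C5) are satisfiable for some map $h$ from Lemma 16.*

*Proof.* Given a satisfying assignment, select

- all edges of $G[K]$,
- for each $v$ with $x_v=2$, one edge to an offered neighbor, and
- in each unblocked triangle, one edge with no neighbor in $K$.

A blocked triangle has at most one offered vertex, an unblocked triangle has none, and distinct triangles are nonadjacent. With (C1) and (C3), this shows that the selected edges form an induced matching. By (C4), there are $\frac12\sum_vx_v$ edges of the first two kinds. By (C2), at most $|\{s:y_s\ne0\}|$ triangles are blocked. So (C5) shows that we have a solution.

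Conversely, take a solution $M$ with the fewest edges between $R$ and the triangles. Set $x$ according to $M$, and let $\mathcal B$ be the set of blocked triangles. Every blocked triangle is broken, so $|\mathcal B|\le\kappa$ by (1), and
$$|M|\le\tfrac12\textstyle\sum_vx_v+|\mathcal T|-|\mathcal B|.$$
If $vt\in M$ with $v\in R$ and $t\in T\in\mathcal T$, then $T$ is blocked. Otherwise we could replace $vt$ by the edge $T\setminus\{t\}$, contrary to the choice of $M$.

Choose $h$ that makes $\mathcal B$ a forest on $L$. Root each tree, and let $c_s$ be the depth of $s$ modulo 3. For $T\in\mathcal B$, the slot $\sigma(T)$ is then the end of its edge farther from the root. These slots are distinct. Put $y_{\sigma(T)}=i$ if $M$ covers the $i$th vertex of $T\in\mathcal B$, and $y_{\sigma(T)}=4$ if it covers none. Put $y_s=0$ for all other slots. The offered vertices are now exactly the covered vertices of blocked triangles, and (C1)–(C5) hold. ∎

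*Proof of Theorem 1.* Reduce the instance and fix $h$. Represent each variable by three bits, and exclude unused values by clauses.

That a triangle $T$ is blocked is witnessed by at most two $x$-variables. The slot $\sigma(T)$ depends on two variables, and $y_{\sigma(T)}$ on four. Hence every violation of (C1)–(C3) is witnessed by at most eight variables. These constraints can thus be written as $k^{O(1)}$ clauses of width at most 24.

After doubling and rearranging, (C5) compares a sum of $O(k)$ bounded integers with a threshold. A balanced tree of adders does this with $O(k)$ gates, and we introduce one variable per gate. Let $\Psi$ be the formula obtained so far.

For each $v\in R$, constraint (C4) is a disjunction of conditions on at most seven variables each. It is therefore a DNF $P_v$ whose terms have at most 21 literals. We remove these disjunctions by marker–parity cancellation, a form of inclusion–exclusion that we take from [1, Section 4].

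Add a marker bit $m_v$ and the clauses $\neg m_v\vee\neg\tau$ for all terms $\tau$ of $P_v$. Compute the parity of the markers with $O(k)$ further variables, each determined by the markers. Fixing the parity gives two formulas $\Psi_{\rm even}$ and $\Psi_{\rm odd}$.

Consider a model of $\Psi$. Its extensions correspond to the subsets of $\{v:P_v\text{ is false}\}$. It contributes $1$ to $\#\Psi_{\rm even}-\#\Psi_{\rm odd}$ if this set is empty, and $0$ otherwise. So the difference is positive exactly when (C1)–(C5) are satisfiable.

By Lemma 17, two counts for each of the $2^{O(\log^2k)}$ maps decide the instance. Each formula has $O(k)$ variables and $k^{O(1)}$ clauses, so Theorem 6 gives the running time. ∎

### 3.6 An Elementary Bound

A variant of Koana's branching already lowers the base.

**Proposition 18.** *Without using Theorem 6, IMBA can be solved in $O^\star(25^k)$ time.*

*Proof.* Maintain a vertex set $W$, initially empty, and let
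$$\mu=|W|+\mathsf{MM}(G-W)+\mathsf{IS}(G-W)-2\ell.$$
Suppose that the vertices outside $W$ covered by a solution induce $a$ edges and $b$ isolated vertices. Then $a\le\mathsf{MM}(G-W)$ and $a+b\le\mathsf{IS}(G-W)$. Hence $\mu\ge0$ on yes-instances. We keep a budget $\beta\ge\mu$, initially $2k$, lower it by one at each branching, and answer no once it is negative.

Move a vertex into $W$ whenever it is isolated in $G-W$ or covered by all maximum matchings of $G-W$. This does not increase $\mu$, and neither does deleting vertices. By Gallai's lemma, every component of $G-W$ is afterwards factor-critical with at least three vertices.

The value $\mu$ drops when we delete a vertex of $W$, or two vertices of one component. It also drops when we *take* an edge $uv$ with $u\notin W$ and $v\in W$, that is, delete $N[u]\cup N[v]$ and decrease $\ell$ by one. Indeed, each of the first three terms then decreases.

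If $G-W$ is empty, then $n-2\ell\le\beta$, and we run the algorithm of [9]. Otherwise, let $D$ be a component of $G-W$.

Suppose that $D$ has no neighbor in $W$. Deleting $D$ and decreasing $\ell$ by $\mathsf{IM}(D)$ lowers $\mu$ by at least $(|D|-1)/2-\mathsf{IM}(D)\ge0$. On a yes-instance, therefore, $|D|-2\mathsf{IM}(D)\le2\beta+1$. Using [9], we perform this step or answer no in $O^\star(3^\beta)$ time.

Otherwise, some $u\in D$ has a neighbor $v\in W$. We branch into deleting $v$, taking $uv$, or deleting $u$, and we split the last branch in three:

- If another $u'\in D$ has a neighbor $v'\in W$, we also delete $v'$, take $u'v'$, or delete $u'$.
- If not, but $D-u$ has a connected set of three vertices, we also delete one of them.

All five branches lower $\mu$. If neither case applies, then $D-u$ is an induced matching whose only neighbor is $u$. A solution edge at $u$ can then be exchanged for an edge of $D-u$ with a neighbor of $u$ as an endpoint, so we delete $u$ without branching. The total time is $O^\star(5^{2k})$. ∎

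## 4 Algorithm for IMBTP

We now allow edges between the triangles of a packing. We first assume that a good packing is given and then show how to find one.

### 4.1 Branching Rules

The branching on closest cuts below is modeled on the algorithm of Kratsch and Wahlström for Digraph Pair Cut [7]. The new difficulty is that solution edges need not lie inside the packed triangles.

**Lemma 19.** *Given $G$, a packing $\mathcal T$, and an integer $p\ge1$, one can compute in $O^\star(2^{O(p\log p)})$ time an induced matching that is maximum whenever $n-|\mathcal T|-2\mathsf{IM}(G)\le p$.*

*Proof.* We return the largest induced matching recorded below, or the empty matching if none is recorded. For the analysis, assume the inequality and fix a maximum induced matching $M$.

*Units.* Let $\mathcal U$ consist of $\mathcal T$ and a maximal matching of $G[R]$. Call its members *units*, and let $J$ be the set of vertices in no unit. Every edge touches a unit, so $|M|\le|\mathcal U|$. Since $|J|+2|\mathcal U|-2|M|\le p$, we have $|J|\le p$, and at most $p$ units are broken.

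Form a 2-CNF formula with a variable $z_v$ for each vertex in a unit, and with these clauses:

- $(z_u)$ and $(z_v)$ for each edge unit $uv$;
- $(z_u\vee z_v)$ for each pair of vertices in a triangle unit;
- $3p+1$ copies of $(\neg z_u\vee\neg z_v)$ for each edge between different units.

Setting to true the ends of those edges of $M$ that lie inside units violates at most $3p$ clauses. Use Theorem 7 to find some assignment violating at most $3p$ clauses, and stop if there is none. All but at most $3p$ units contain two true vertices. Remove the others from $\mathcal U$.

In each remaining unit, fix two true vertices as its *base*. The third vertex of a triangle is its *apex*. The bases form an induced matching. The set $Z$ of vertices outside the units now has at most $10p$ elements.

*States.* A unit is *active* if it is a triangle whose apex is covered by $M$. A *state* consists of the current $\mathcal U$, which determines $Z$, and of sets $K\subseteq Z$ and $F\subseteq\mathcal U$. It is *correct* if $K=Z\cap V(M)$ and no unit of $F$ is active. We start with $F=\emptyset$ and try all sets $K$.

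To *discard* a unit, we remove it from $\mathcal U$ and $F$, and branch over which of its vertices join $K$. If the state was correct, one of these branches is correct.

Define a digraph on $\mathcal U$ with an arc $T\to U$, for $T\ne U$, if the apex of $T$ has a neighbor in the base of $U$. The sources are the units whose base has a neighbor in $K$, and the sinks are the units of $F$. Let $C$ be the closest minimum cut and $\gamma=|C|$.

Let $B$ be the set of units in $\mathcal U$ that are broken and not active. In a correct state, every unit $U\in\rho(B)$ is active. Indeed, by induction along a path from a source, the base of $U$ has a covered neighbor outside $U$, so the base is not in $M$. If $U$ were not active, it would be broken and belong to $B$. It follows that $B$ is a cut, and $\gamma\le p$.

We abandon a state if $\gamma>p$ or more than $p$ units have been discarded. Otherwise, let $A$ consist of $K$ and the apexes of the triangles in $\rho(C)$. Call $U\in\rho(C)$ *stuck* if it is an edge, or its apex has a neighbor in $A$, or both its base vertices have a neighbor in $A\setminus U$.

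*Case 1: some unit $U$ is stuck.* At most two vertices of $A$ witness this. Let $\mathcal W\subseteq\rho(C)$ consist of $U$ and the units containing these witnesses. Branch into adding one unit of $\mathcal W$ to $F$, or discarding $U$.

Suppose that the state is correct. If some unit of $\mathcal W$ is not active, adding it to $F$ keeps the state correct. Otherwise, the apex of $U$ and all witnesses are covered. Then $U$ contains no edge of $M$, so the last branch discards a broken unit.

*Case 2: no unit is stuck.* Let $M'$ consist of

- the edges of $G[K]$,
- the bases of the units outside $C\cup\rho(C)$, and
- for each $U\in\rho(C)$, an edge from its apex to a base vertex with no neighbor in $A\setminus U$.

The bases in the second item have no neighbor in $A$, since their units are not reachable. So in a correct state, $M'$ is an induced matching of size $|E(G[K])|+|\mathcal U|-\gamma$. We record $M'$ if it is an induced matching. We then compute $\gamma$ disjoint paths from sources to sinks and shorten each so that only its first unit is a source. We branch into discarding the first unit of one of these paths.

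Suppose that the state is correct and $|M'|<|M|$. We claim that one of these first units is broken. Let $B_1$ be the set of units in $B$ that are not sources.

Every edge $e\in M$ not contained in $Z$ touches a unit outside $B_1$. If $e$ contains an apex, the unit of that apex is active. Otherwise, $e$ contains a base vertex of some unit $U$. Different bases are nonadjacent, so the other end of $e$ lies in the same base or in $K$. Then $U$ is unbroken or a source.

Distinct edges of $M$ touch distinct units, so $|M|\le|E(G[K])|+|\mathcal U|-|B_1|$. Hence $|B_1|<\gamma$, and one of the paths avoids $B_1$. This path meets the cut $B$, necessarily in a source. So its first unit is broken, as claimed.

*Analysis.* Until a maximum induced matching is recorded, a correct state has a correct child obtained by enlarging $F$ or by discarding a broken unit. At most $p$ units are broken, so this branch is never abandoned.

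Adding a unit of $\rho(C)$ to $F$ increases $\gamma$, because $C$ is closest. Discarding a unit destroys at most one of $\gamma$ disjoint paths, so it lowers $\gamma$ by at most one. Thus $\gamma$ plus twice the number of discards increases in every step. The search tree has depth at most $3p+1$, and each node has $O(p)$ children. ∎

### 4.2 Rounding the Fractional Packing

*Proof of Theorem 3.* We may assume $n\ge2$ and $k_\triangle\ge0$. Let $g=\lceil2k_\triangle\rceil+1$. Compute an optimal fractional triangle packing $y$ by linear programming, and write $y(v)=\sum_{T\ni v}y_T$.

For an induced matching $M$ with missed set $X$, call a triangle *good* if it contains an edge of $M$, and *bad* otherwise. Good triangles have one vertex in $X$, and bad triangles have at least two. Double counting gives
$$n-\mathsf{TP}(G)-2|M|=\sum_{x\in X}(1-y(x))+\sum_Ty_T\bigl(|T\cap X|-1\bigr). \tag{2}$$
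All terms are nonnegative. In particular, the left side bounds the total weight of the bad triangles.

We call Lemma 19 twice and answer yes if the second call returns a solution. For the analysis, assume a yes-instance and let $M$ be maximum. The left side of (2) is then at most $g$.

*First call.* Let $Y$ be the set of vertices $v$ such that, for every $u\ne v$, the triangles containing $v$ but not $u$ weigh more than $1/10$ in total. Let $\mathcal T_1$ be the set of triangles in $G_1=G-Y$ of weight more than $1/2$. Triangles of such weight are pairwise disjoint, so $\mathcal T_1$ is a packing.

Call $v$ *noisy* if the bad triangles through $v$ weigh more than $1/10$, or if $v\in X$ and $y(v)<9/10$. By (2), at most $30g+10g=40g$ vertices are noisy. A covered vertex of $Y$ is noisy, since every triangle containing it but not its partner is bad. Hence $\mathsf{IM}(G_1)\ge|M|-40g$.

Let $x\in X\setminus Y$ be a vertex that is not noisy. For some $u$, the good triangles containing both $x$ and $u$ weigh at least $7/10$. There is only one such triangle $T_x$, formed by $x$, $u$, and the partner of $u$. The triangles $T_x$ are distinct and hence disjoint. Each belongs to $\mathcal T_1$ unless it contains a covered noisy vertex. Therefore $|\mathcal T_1|\ge|X\setminus Y|-40g$.

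As $|V(G_1)|\le2|M|+|X\setminus Y|$, we obtain
$$|V(G_1)|-|\mathcal T_1|-2\mathsf{IM}(G_1)\le120g .$$
So Lemma 19, applied to $G_1$ and $\mathcal T_1$ with $p=120g$, returns an induced matching $M_1$ with $|M_1|\ge|M|-40g$.

*Second call.* For $M_1$, the left side of (2) is at most $81g$. Form the bipartite graph that joins a vertex missed by $M_1$ to an edge of $M_1$ if together they form a triangle of $G$. The weights of the triangles that are good for $M_1$ form a fractional matching in this graph, of value at least $\mathsf{TP}(G)-81g$.

A maximum matching in it therefore gives a packing $\mathcal T_2$ of at least that size. Now $n-|\mathcal T_2|-2\mathsf{IM}(G)\le82g$, and Lemma 19 with $p=82g$ returns a maximum induced matching of $G$. ∎

## 5 Hardness

We use the construction from Koana's hardness proof below the independence number [6].

**Lemma 20.** *Let the vertex set of a graph $H$ be partitioned into cliques. Obtain $G$ by adding, for each clique, a new vertex adjacent to exactly that clique. Then $\mathsf{IM}(G)=\mathsf{IS}(H)$.*

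*Proof.* Every edge of $G$ has an end in $H$. Choosing such an end from each edge of an induced matching gives an independent set of $H$. Conversely, match each vertex of an independent set to the new vertex of its clique. ∎

**Theorem 21.** *Let $0<\varepsilon<1$.*

1. *IMBA has no kernel of $O(k^{2-\varepsilon})$ bits unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$.*
2. *If IMBA can be solved in $O^\star(2^{O(k^{1-\varepsilon})})$ time, then 3-SAT with $s$ clauses can be solved in $2^{O(s^{1-\varepsilon})}$ time, contradicting the Satisfiability Hypothesis.*
3. *Given $s$ vertex-disjoint copies of $K_4$ in $G$, it is NP-hard to decide whether $\mathsf{IM}(G)$ attains the upper bound $n/2-s$.*

*Proof.* Let $(H,k)$ be a Vertex Cover instance on $N$ vertices. Apply Lemma 20 with singleton cliques, and set $\ell=N-k$. Then $\mathsf{MM}(G)=\mathsf{IS}(G)=N$, so we obtain an equivalent IMBA instance with parameter $k$. Dell and van Melkebeek [4] showed that Vertex Cover cannot be compressed in polynomial time to $O(k^{2-\varepsilon})$ bits unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$. This proves the first claim.

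The classical reduction from 3-SAT [5] produces a graph $H$ partitioned into $s$ triangles such that $\mathsf{IS}(H)=s$ exactly when the formula is satisfiable. Taking $k=2s$ above proves the second claim. Applying Lemma 20 to the triangles instead gives a graph partitioned into $s$ copies of $K_4$, with $n/2-s=s$. This proves the third claim. ∎

## 6 Conclusion

We have shown that IMBA has a subexponential algorithm and a quadratic kernel. Under the hypotheses of Theorem 21, both the exponent of the running time and the kernel size are optimal up to a factor $k^{o(1)}$. Tractability extends to the smaller parameter $k_\triangle$, but not to its analogue for cliques on four vertices unless $\mathrm P=\mathrm{NP}$.

We did not obtain subexponential time or a polynomial kernel for $k_\triangle$. By Lemma 20 with cliques of size two, IMBTP contains Vertex Cover above a perfect matching with the same parameter, so either result would have to cover that problem too. It also remains open whether IMBA has a kernel with $O(k)$ vertices.

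## References

1. S. Chen, T. Jiang, and Y. Zhu. Subexponential-time Exact-One Hitting Set. arXiv:2611.00994, 2026.
2. M. Cygan, F. V. Fomin, Ł. Kowalik, D. Lokshtanov, D. Marx, M. Pilipczuk, M. Pilipczuk, and S. Saurabh. *Parameterized Algorithms*. Springer, 2015.
3. Z. J. Czech, G. Havas, and B. S. Majewski. An optimal algorithm for generating minimal perfect hash functions. *Inf. Process. Lett.* 43, 1992.
4. H. Dell and D. van Melkebeek. Satisfiability allows no nontrivial sparsification unless the polynomial-time hierarchy collapses. *J. ACM* 61, 2014.
5. R. M. Karp. Reducibility among combinatorial problems. In *Complexity of Computer Computations*, 1972.
6. T. Koana. Induced Matching below guarantees: Average paves the way for fixed-parameter tractability. *STACS 2023*, 39:1–39:21. arXiv:2212.13962.
7. S. Kratsch and M. Wahlström. Representative sets and irrelevant vertices: New tools for kernelization. *J. ACM* 67, 2020.
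8. M. Kundu, F. Panolan, S. Saurabh, J. Xue, and M. Zehavi. After ETH: Foundations of subexponential parameterized algorithms. arXiv:2612.03668, 2026.
9. Y. Liu and M. Xiao. An improved kernel and parameterized algorithm for Almost Induced Matching. arXiv:2308.14116, 2023.
10. L. Lovász and M. D. Plummer. *Matching Theory*. North-Holland, 1986.
11. MIT Hardness Group et al. ETH is dead, long live SH. arXiv:2611.02650, 2026.
12. H. Moser and D. M. Thilikos. Parameterized complexity of finding regular induced subgraphs. *J. Discrete Algorithms* 7, 2009.
13. OpenAI. The Exponential Time Hypothesis is false. Preprint, github.com/openai/math, October 25, 2026.
14. R. Pagh and F. F. Rodler. Cuckoo hashing. *J. Algorithms* 51, 2004.
15. I. Razgon and B. O'Sullivan. Almost 2-SAT is fixed-parameter tractable. *J. Comput. Syst. Sci.* 75, 2009.
16. R. E. Stearns and H. B. Hunt III. Power indices and easier hard problems. *Math. Systems Theory* 23, 1990.
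17. L. J. Stockmeyer and V. V. Vazirani. NP-completeness of some generalizations of the maximum matching problem. *Inf. Process. Lett.* 15, 1982.
18. M. Xiao and S. Kou. Parameterized algorithms and kernels for almost induced matching. *Theor. Comput. Sci.* 846, 2020.
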